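\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb, amsthm}

\theoremstyle{plain}
    \newtheorem{thm}{Theorem}
    \newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
    \newtheorem*{rem}{Remark}
    \newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\wed}{{\mathord{\wedge}}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\theenumi}{\alph{enumi}}

\title{A Short Proof of a Characterization of Domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bochi and Gourmelon that domination of a
linear cocycle is equivalent to uniform exponential separation of two consecutive
singular values. The main point is the transversality of the two candidate bundles.
We obtain it by comparing volume growth at times $n$ and $2n$, with no ergodic theory
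and no estimate of the angle.
\end{abstract}

\maketitle

\section{Introduction}

Consider a diffeomorphism and an invariant decomposition $E\oplus F$ of the tangent
bundle over a compact invariant set. The decomposition is \emph{dominated} when some
fixed iterate makes each unit vector of $E$ longer than each unit vector of $F$ based
at the same point. In contrast with hyperbolicity, neither bundle has to be expanded
or contracted. The notion goes back to the work of Ma\~n\'e~\cite{Mane} and
Liao~\cite{Liao} on structural stability; see~\cite{BDV} for an account. It involves
only the linear action on the fibres, and so it applies to any automorphism of a
vector bundle, or \emph{linear cocycle}.

Bochi and Gourmelon~\cite[Theorem~A]{BG}, extending a two-dimensional result of
Yoccoz~\cite{Yoccoz}, proved that domination can be read from the singular values of
the iterates: it amounts to a uniform exponential gap between the $i$-th and the
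$(i+1)$-th, where $i=\dim E$. This criterion has since become a basic tool in the study
of Anosov representations~\cite{BPS}.

The gap easily yields invariant bundles $E$ and $F$ of complementary dimensions, as
limits of singular spaces. The difficulty is to show that they are transverse.
In~\cite{BG} this is done by applying Oseledets' theorem to all invariant measures, and
then recovering uniformity by a Krylov--Bogoliubov argument on an auxiliary bundle.
Blumenthal and Morris~\cite{BM} avoid ergodic theory by proving that the volume growth
along $E$ is within a bounded factor of the largest possible one. Quas, Thieullen, and
Zarrabi~\cite{QTZ} bound the angle between $E$ and $F$ from below by a bootstrap
argument; see also~\cite[Appendix~B]{Zhu}. The results of \cite{BM} and \cite{QTZ} give
explicit constants and hold in Banach spaces; we do not recover these refinements.

\medskip

The purpose of this note is to show that the theorem needs no such lower bound.
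Suppose that $E$ and $F$ meet somewhere, and let $b_n$ be the maximal expansion of
$i$-dimensional volume in $n$ steps over the set where they meet. Over that set, the
most expanded image of one block of $n$ iterates nearly meets the slow space of the
next block. It follows that
\[
b_{2n}\le \mathrm{const}\cdot\tau^n\, b_n^2 \qquad\text{for some $\tau<1$.}
\]
Thus the exponential growth rate of $b_n$ is smaller than itself, which is impossible.

The complete proof is in Section~\ref{s.proof}. In Section~\ref{s.example} an example
shows where the exponential rate is needed.

Several ingredients are borrowed. The construction of $E$ and $F$ (Claim~\ref{c.limits})
is the one in~\cite{BG}, and it goes back to Raghunathan~\cite{Rag}. The Lemma below is
a variant of an inequality used for the Avalanche Principle; see Duarte and
Klein~\cite[Chapter~2]{DK}. The passage from transversality to domination
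(Claim~\ref{c.growth}) is standard; compare~\cite{BM,QTZ}. Our contribution is the
doubling argument of Claim~\ref{c.transverse}. Its closest precedent known to us is due
to Zhang~\cite{Zhang}, who separates the two limit directions of an $\SL(2,\R)$
sequence by working with a nearly optimal growth exponent; see also~\cite{SZ} for
complex $2\times2$ matrices.

\section{Domination and Singular Values}\label{s.proof}

Throughout, $X$ is a compact Hausdorff space and $V$ is a continuous real vector bundle
of rank $d$ over $X$, equipped with a continuous inner product. A \emph{cocycle} is an
automorphism $\cA$ of $V$ covering a homeomorphism $T$ of $X$. Its iterates act on the
fibres by linear maps $A^n(x)\colon V_x\to V_{T^nx}$, $n\in\Z$, and $A(x)$ means
$A^1(x)$.

For a linear map $B$ between $d$-dimensional Euclidean spaces,
$\sigma_1(B)\ge\dots\ge\sigma_d(B)$ are the singular values. Given a subspace $W$, we
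write $\|B|W\|$ and $\m(B|W)$ for the maximum and the minimum of $\|Bw\|$ on the unit
sphere of $W$.

Fix $i$ with $1\le i<d$. A \emph{dominated splitting of index $i$} is a decomposition
$V=E\oplus F$ into continuous $\cA$-invariant subbundles, with $\dim E=i$, such that
for some $C>0$ and $0<\tau<1$,
\[
\frac{\|A^n(x)|F_x\|}{\m(A^n(x)|E_x)}<C\tau^n
\qquad (x\in X,\ n\ge0).
\]

\begin{thm}[Bochi--Gourmelon]\label{t.main}
For any cocycle $\cA$, these two conditions are equivalent:
\begin{enumerate}
\item $\cA$ has a dominated splitting of index $i$.
\item For some $C>0$ and $0<\tau<1$,
\[
\frac{\sigma_{i+1}(A^n(x))}{\sigma_i(A^n(x))}<C\tau^n
\qquad (x\in X,\ n\ge0).
\]
\end{enumerate}
\end{thm}

\begin{rem}
The proof shows that the same $\tau$ can be used in both conditions.
\end{rem}

\subsection*{Proof}
We begin by recalling some textbook linear algebra; see \cite[\S7.3]{HJ} and
\cite[\S2.5]{GV}. The minimax formulas
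\begin{equation}\label{e.minimax}
\sigma_k(B)=\max_{\dim W=k}\m(B|W)=\min_{\dim W=d-k+1}\|B|W\|
\end{equation}
show that $\sigma_k$ is $1$-Lipschitz for the operator norm, and that $\sigma_k(NB)$
and $\sigma_k(BN)$ are at most $\|N\|\,\sigma_k(B)$.

Let $\pi_W$ be the orthogonal projection onto $W$. Subspaces of a given dimension form
a complete metric space under
\[
\delta(W,W')=\|\pi_W-\pi_{W'}\|=\max\{\dist(w,W')\,;\ w\in W,\ \|w\|=1\}.
\]
If $\dim U=i$ and $\dim S=d-i$, the sine of the least angle between $U$ and $S$ is
\[
\theta(U,S)=\min\{\dist(u,S)\,;\ u\in U,\ \|u\|=1\}=\sigma_i(\pi_{S^\perp}\pi_U).
\]
It vanishes exactly when $U\cap S\ne\{0\}$. By the last expression, it is $1$-Lipschitz
in each variable with respect to $\delta$.

For invertible $B$, put $\gamma(B)=\sigma_{i+1}(B)/\sigma_i(B)$. When $\gamma(B)<1$,
let $S(B)$ be the sum of the eigenspaces of $(B^*B)^{1/2}$ for the eigenvalues
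$\sigma_{i+1}(B),\dots,\sigma_d(B)$, and let $U(B)=B(S(B)^\perp)$. These spaces have
dimensions $d-i$ and $i$, and they vary continuously with $B$. The singular value
decomposition gives
\begin{equation}\label{e.svd}
\|B|S(B)\|=\sigma_{i+1}(B)
\qquad\text{and}\qquad
\|Bv\|\ge\sigma_i(B)\dist(v,S(B))\quad\text{for all $v$.}
\end{equation}
It also gives $\sigma_k(B^{-1})=1/\sigma_{d+1-k}(B)$, and shows that replacing $(B,i)$
by $(B^{-1},d-i)$ preserves $\gamma$ and interchanges $S$ and $U$.

Finally, let $\omega(B)=\sigma_1(B)\cdots\sigma_i(B)$. This is the norm of the exterior
power $\hat B=\wed^iB$, and $\widehat{BB'}=\hat B\hat B'$; see \cite[\S3.2]{Arnold}.

\begin{lemma}
If $L$ and $R$ are composable invertible maps with $\gamma(L),\gamma(R)<1$, then
\[
\omega(LR)\le\big[\theta(U(R),S(L))+\gamma(L)+\gamma(R)\big]\,\omega(L)\,\omega(R).
\]
\end{lemma}

\begin{proof}
Let $P=\pi_{S(L)^\perp}$ and $Q=\pi_{U(R)}$. In the orthonormal bases formed by wedge
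products of singular vectors of $L$, the map $\hat L$ is diagonal, with entries
$\sigma_{j_1}(L)\cdots\sigma_{j_i}(L)$ for $j_1<\dots<j_i$. The first entry is
$\omega(L)$, the others are at most $\gamma(L)\omega(L)$, and $\hat L\hat P$ retains
only the first. Hence $\|\hat L-\hat L\hat P\|\le\gamma(L)\omega(L)$, and in the same
way $\|\hat R-\hat Q\hat R\|\le\gamma(R)\omega(R)$. Since $\|PQ\|\le1$, we also have
$\|\hat P\hat Q\|=\omega(PQ)\le\sigma_i(PQ)=\theta(U(R),S(L))$. Now take norms in
\[
\hat L\hat R=\hat L(\hat P\hat Q)\hat R+(\hat L-\hat L\hat P)\hat R
+\hat L\hat P(\hat R-\hat Q\hat R). \qedhere
\]
\end{proof}

We turn to the two implications.

\begin{proof}[Proof that (a) implies (b)]
By \eqref{e.minimax}, we have $\sigma_i(A^n(x))\ge\m(A^n(x)|E_x)$ and
$\sigma_{i+1}(A^n(x))\le\|A^n(x)|F_x\|$.
\end{proof}

\begin{proof}[Proof that (b) implies (a)]
Choose $K$ such that $\|A(x)^{\pm1}\|\le K$ for all $x$. For $n$ so large that
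$C\tau^n<1$, define subspaces of $V_x$ by
\[
S_n(x)=S(A^n(x)),\qquad U_n(x)=U(A^n(T^{-n}x)).
\]
The inverse cocycle satisfies (b) with $d-i$ in place of $i$, and passing to it
interchanges $S_n$ and $U_n$. This is the symmetry invoked below.

\begin{claim}\label{c.limits}
There are continuous invariant subbundles $E$ and $F$, of dimensions $i$ and $d-i$, and
a constant $C_1$, such that for all $x$ and all $n$ as above,
\[
\delta(U_n(x),E_x)\le C_1\tau^n,\qquad \delta(S_n(x),F_x)\le C_1\tau^n.
\]
\end{claim}

\begin{proof}
Take a unit vector $v\in S_{n+1}(x)$, so that
$\|A^{n+1}(x)v\|\le\sigma_{i+1}(A^{n+1}(x))$. The factorizations
$A^{n+1}(x)=A(T^nx)A^n(x)=A^n(Tx)A(x)$ give
\[
\|A^n(x)v\|\le K^2\sigma_{i+1}(A^n(x)),\qquad
\|A^n(Tx)A(x)v\|\le K\sigma_{i+1}(A^n(Tx)).
\]
By \eqref{e.svd} and (b), it follows that
\[
\dist(v,S_n(x))\le K^2C\tau^n,\qquad \dist(A(x)v,S_n(Tx))\le KC\tau^n.
\]
The first inequality says that $\delta(S_{n+1}(x),S_n(x))\le K^2C\tau^n$. So the
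continuous bundles $S_n$ converge uniformly to a continuous bundle $F$, at the stated
rate with $C_1=K^2C/(1-\tau)$. In the limit, the second inequality gives
$A(x)F_x\subset F_{Tx}$, and equality holds because the dimensions agree. We obtain $E$
by symmetry.
\end{proof}

\begin{claim}\label{c.transverse}
$E_x\cap F_x=\{0\}$ for all $x\in X$.
\end{claim}

\begin{proof}
The set $Z=\{x\,;\ E_x\cap F_x\ne\{0\}\}$ is $T$-invariant. Suppose that it is not
empty, and put
\[
b_n=\sup_{x\in Z}\omega(A^n(x)),\qquad r=\liminf_{n\to\infty}b_n^{1/n}.
\]
The singular values of $A^n(x)$ lie in $[K^{-n},K^n]$, so $0<r<\infty$.

Let $x\in Z$, let $n$ be large, and write $y=T^nx$. Then $\theta(E_y,F_y)=0$, and so
$\theta(U_n(y),S_n(y))\le2C_1\tau^n$ by Claim~\ref{c.limits}. Apply the Lemma to
$R=A^n(x)$ and $L=A^n(y)$, for which $U(R)=U_n(y)$, $S(L)=S_n(y)$, and $LR=A^{2n}(x)$.
Taking the supremum over $x\in Z$, we find
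\begin{equation}\label{e.doubling}
b_{2n}\le 2(C_1+C)\,\tau^n\,b_n^2.
\end{equation}
Therefore $r\le\liminf b_{2n}^{1/(2n)}\le\sqrt\tau\,r$, a contradiction.
\end{proof}

\begin{claim}\label{c.growth}
There is $c>0$ such that for all large $n$ and all $x\in X$,
\[
\m(A^n(x)|E_x)\ge c\,\sigma_i(A^n(x)),\qquad
\|A^n(x)|F_x\|\le c^{-1}\sigma_{i+1}(A^n(x)).
\]
\end{claim}

\begin{proof}
The function $\theta(E_x,F_x)$ is continuous and positive on the compact space $X$, so
it is at least $2c$ for some $c>0$. As soon as $C_1\tau^n\le c$, we have
$\theta(E_x,S_n(x))\ge c$, and \eqref{e.svd} gives the first inequality. By symmetry,
after decreasing $c$ if necessary,
\[
\m\big(A^{-n}(T^nx)|F_{T^nx}\big)\ge c\,\sigma_{d-i}\big(A^{-n}(T^nx)\big).
\]
Since $A^{-n}(T^nx)=A^n(x)^{-1}$ and $F$ is invariant, taking reciprocals gives the
second.
\end{proof}

By Claims~\ref{c.limits} and~\ref{c.transverse}, $V=E\oplus F$ is a continuous
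invariant splitting. By Claim~\ref{c.growth} and (b),
\[
\frac{\|A^n(x)|F_x\|}{\m(A^n(x)|E_x)}<c^{-2}C\tau^n
\]
for all large $n$ and all $x$. For each of the finitely many other values of $n$ the
ratio is at most $K^{2n}$, so these are covered by enlarging the constant.
Theorem~\ref{t.main} is proved.
\end{proof}

\section{An example}\label{s.example}

To construct $E$ and $F$, it is enough that the ratios in (b) be bounded by a summable
sequence. This is not enough for transversality. Let $X$ be a point, let $d=2$ and
$i=1$, and take
\[
A=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
Then $\sigma_1(A^n)=1/\sigma_2(A^n)=(n+\sqrt{n^2+4})/2$, so $\gamma(A^n)\le n^{-2}$.
Applying \eqref{e.svd} to $A^{\pm n}$ and the fixed vector $(1,0)$, we see that both
$S_n$ and $U_n$ are within $1/n$ of the horizontal line. Hence $E=F$. There is no other
invariant line, and so no dominated splitting.

The Lemma still gives an inequality like \eqref{e.doubling}, namely
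$b_{2n}\le 4n^{-1}b_n^2$, and this is consistent with $b_n\sim n$. A polynomial loss
does not affect the growth rate $r$; the contradiction in Claim~\ref{c.transverse}
comes from the loss being exponential.

\end{document}
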